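\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\lc}{lc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{Class invariants: the orders attained on torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The class-invariant homomorphism of a semi-stable elliptic curve is known to vanish on torsion points when the group scheme involved has order prime to $6$. We remove this hypothesis and determine all possible orders. The class invariant of a torsion point has order dividing $9$, $24$ or $64$, and each such order occurs for an elliptic curve with everywhere good reduction over a number field. The optimal universal annihilator is therefore $576$.

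\medskip

\noindent {\sc R\'esum\'e.} L'invariant de classes d'un point de torsion d'une courbe elliptique semi-stable est d'ordre divisant $9$, $24$ ou $64$. Chacun de ces ordres est atteint sur l'anneau des entiers d'un corps de nombres, avec bonne r\'eduction partout.
\end{abstract}

\maketitle


\section{Introduction}

Let $G$ be a finite flat commutative group scheme over a scheme $S$. A torsor under the Cartier dual $G^D$ determines a line bundle on $G$, by Waterhouse's homomorphism \cite{w}
\[
\pi:H^1(S,G^D)\longrightarrow \pic(G).
\]
Over an affine base, a torsor lies in $\ker\pi$ when its algebra is isomorphic to that of $G^D$ as a module over the Hopf algebra of $G$.

We work in the setting of Gillibert \cite{g}. The base $S$ is noetherian, excellent, integral and normal. We are given semi-stable $S$-group schemes $A$ and $A'$ whose generic fibres are dual abelian varieties, one of the two having connected fibres, and $G$ is a subgroup of $A$. Dividing points of $A'$ produces $G^D$-torsors. Applying $\pi$ gives the class-invariant homomorphism
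\[
\psi:A'(S)\longrightarrow \pic(G),
\]
which goes back to Taylor \cite{t}. Our main result makes no assumption on the order of $G$.

\begin{thm}
\label{main}
\begin{enumerate}
\item Suppose that the generic fibre of $A$ is an elliptic curve. For every $Q\in A'(S)_{\rm Tors}$, the order of $\psi(Q)$ divides $9$, $24$ or $64$. In other words, it belongs to the set
\[
\{1,\,2,\,3,\,4,\,6,\,8,\,9,\,12,\,16,\,24,\,32,\,64\}.
\]
\item For every $d$ in this set there are a number field $K$, an elliptic curve $E/K$ with everywhere good reduction, an integer $n$ and a point $Q\in E(K)_{\rm Tors}$ such that, for $S=\Spec\OO_K$ and $G=E[n]$, the class $\psi(Q)$ has order exactly $d$.
\end{enumerate}
\end{thm}

The order of $G$ kills $\psi$. So (1) contains the main theorem of \cite{g}, which asserts that $\psi$ vanishes on torsion points if that order is prime to $6$. In the case of good reduction, this vanishing was obtained in increasing generality by Srivastav and Taylor \cite{st}, Agboola \cite{a2} and Pappas \cite{p1}.

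For groups of $2$-power order, non-vanishing examples were found by Bley and Klebel \cite{bk} and by Cassou-Nogu\`es and Jehanne \cite{cnj}. In the other direction, Pappas's method of auxiliary torsion points gives uniform bounds at $2$ and $3$; compare the constant $2^73^2$ in his theorem on Euler characteristics \cite[Theorem 6.4]{p2}. We therefore claim no novelty for the existence of a uniform annihilator. What is new is the exact list of orders, and nearly all the work goes into (2).

In arithmetic terms, the theorem lists the orders of the classes of Taylor's Kummer orders attached to torsion points, in the class group of the Hopf order. The fields in (2) are not explicit. We also do not assert that the curves have complex multiplication, which was the setting of Taylor's original conjecture.

Section 2 proves the upper bounds by a short argument, which needs neither semi-stability nor excellence. It combines Pappas's auxiliary points with a geometric form of the Swan modules of \cite{s,st}.

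In Section 3 we show that the orders $9$ and $64$ are attained by universal elliptic curves. There $24\psi(Q)$ is a difference of Swan classes, and it becomes trivial on the normalization of $G$. We detect it by comparing two constraints on modular units. One is the quadratic relation of Kubert and Lang \cite{kl}. The other is a congruence for leading coefficients, which comes from the integral logarithm of Oliver and Taylor \cite[Chapter 6]{o}.

Section 4 passes from modular curves to rings of integers. This is a version, for finite non-normal covers, of a specialization problem studied in \cite{ap,gl}. We detect the specialized class by Hilbert symbols, which are at first ramified at some auxiliary primes. We then remove the ramification by moving the point, in the manner of Rumely \cite{r} and Moret-Bailly \cite{mb}. Theorem \ref{main} is deduced in Section 5.


\section{The Poincar\'e bundle on torsion points}

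In this section $S$ is noetherian, integral and normal. Let $E$ be a smooth separated commutative $S$-group scheme whose generic fibre is an elliptic curve, and let $E^\circ$ be its identity component. Picard groups are written additively.

\subsection{The pairing}
Let $D$ be a Cartier divisor on $E$ and $T$ an $S$-scheme. For $z\in E(T)$ put $L_D(z)=z^*\OO(D)\in\pic(T)$. For $x\in E(T)$ and $y\in E^\circ(T)$ put
\[
\langle x,y\rangle_D=L_D(x-y)-L_D(x)-L_D(-y)+L_D(0).
\]
We write $[a]$ for the image of a section $a\in E(S)$, and $\langle x,y\rangle=\langle x,y\rangle_{[0]}$.

\begin{lem}
\label{biadd}
The class $\langle x,y\rangle$ is additive in each variable, and equals $\langle x,y\rangle_{[a]}$ for every $a\in E(S)$.
\end{lem}

\begin{proof}
Let $X$ be smooth over $S$. A line bundle on $X\times_SE^\circ$ which is trivial over the generic point of $S$ is given by a divisor with no component dominating $S$. Since $X$ is normal and $E^\circ$ has geometrically integral fibres, this divisor comes from $X$. Hence the bundle is trivial as soon as it is also trivial on $X\times 0$. Our three identities hold on the generic fibre by the theorem of the cube. It remains to take $X=E\times E$, $X=E\times E^\circ$ and $X=E$.
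\end{proof}

In the setting of the introduction, $(A,A')$ is $(E,E^\circ)$ up to exchanging the factors. The pairing is then the one given by the Poincar\'e bundle \cite[Lemme 4.5]{g}. If $\iota\in A(G)$ is the inclusion, the geometric description of $\psi$ (\cite{a1}, \cite[Remarque 3.3]{g}) reads, up to the same exchange,
\begin{equation}
\label{geom}
\psi(Q)=\langle \iota,Q\rangle .
\end{equation}

\subsection{Swan classes}

\begin{lem}
\label{swan}
Let $D$ be an effective Cartier divisor on $E$. Assume that $D\cap E[n]$ is contained, as a set, in the zero section over $S[1/n]$. Then $L_D(cz)=L_D(z)$ for all $z\in E[n](T)$ and all $c$ prime to $n$.
\end{lem}

\begin{proof}
The zero section over $S[1/n]$ is open in $E[n]$. It has the same inverse image $T_0$ under $z$ and $cz$, and these two maps agree on $T_0$. Thus $z^{-1}(D)=(cz)^{-1}(D)\subseteq T_0$. Outside this closed set, both bundles are trivialized by the canonical section of $\OO(D)$. The resulting isomorphism glues with the identity on $T_0$.
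\end{proof}

For a prime $c$, let $D_c=[c]^*[0]-[0]$. This is an effective Cartier divisor contained in $E[c]$, and it cuts out the ideal $(c)$ on the zero section. It therefore satisfies the hypothesis of Lemma \ref{swan} when $c\nmid n$. By Lemma \ref{biadd},
\begin{equation}
\label{cc}
(c^2-1)\langle x,y\rangle=\langle cx,cy\rangle-\langle x,y\rangle=\langle x,y\rangle_{D_c}.
\end{equation}

\begin{thm}
\label{upper}
Let $x\in E(T)$ and $y\in E^\circ(T)$ be torsion points. Then $576\langle x,y\rangle=0$. If $E(S)$ has a point of order $6$, then $24\langle x,y\rangle=0$.
\end{thm}

\begin{proof}
By biadditivity we may assume that $x$ and $y$ are killed by a power $n$ of a prime $p$. Take $c=3$ if $p=2$, and $c=2$ otherwise. By Lemma \ref{swan}, the right side of \eqref{cc} does not change when $(x,y)$ is replaced by $(cx,cy)$. The left side is multiplied by $c^2$. So $\langle x,y\rangle$ is killed by $(c^2-1)^2$, which is $64$ or $9$.

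Now suppose that $E(S)$ has a point of order $6$. Since $n$ also kills $\langle x,y\rangle$, only $p=2,3$ matter. Choose $a\in E(S)$ of order $6/p$. This section can meet $E[n]$ only along the zero section, and only in characteristic $6/p$. So Lemma \ref{swan} applies to $[a]$, and
\[
25\langle x,y\rangle=\langle 5x,5y\rangle_{[a]}=\langle x,y\rangle_{[a]}=\langle x,y\rangle.\qedhere
\]
\end{proof}


\section{The universal elliptic curve}

Throughout this section
\[
(p,w)=(2,8)\ \text{ or }\ (3,3),\qquad m=w^2,\qquad n=m^2 .
\]
Thus $w$ is the $p$-part of $24=5^2-1$, and $5$ generates $(\Z/n)^\times/\pm1$. Put $\zeta=\zeta_n$.

Let $Y(m)$ be the coarse moduli scheme over $\Z$ of elliptic curves with a Drinfeld basis of the $m$-torsion \cite{km}. It is normal, integral and finite over $\Z[j]$, with ring of constants $\Z[\zeta_m]$. Let $S_m$ be the complement of the finitely many supersingular points in characteristic $p$. The objects classified by $S_m$ have no non-trivial automorphisms. So $S_m$ is regular and carries a universal curve $E$. Let $Q\in E(S_m)$ be the first basis vector, and take $G=E[n]$.

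\begin{thm}
\label{univ}
The class $\psi(Q)\in\pic(G)$ has order exactly $m$.
\end{thm}

\subsection{A cyclotomic invariant}
Let $\tr$ be the trace of $\Q_p(\zeta)/\Q_p$ divided by the degree. There is a unique function $\li:\mu_n\to\Q_p(\zeta)$ such that
\[
\li(\xi)-\tfrac1p\li(\xi^p)=\xi .
\]
It is Galois equivariant, $\li(1)=p/(p-1)$, and $\sum_{\xi'^p=\xi}\li(\xi')=\li(\xi)$ for $\xi\in\mu_{n/p}$. Hence, if $\xi\neq1$, then $\tr\li(\xi)=0$, and $\li(\xi)$ is a sum of $n/\ord(\xi)$ values of $\li$ at primitive $n$-th roots of unity.

The values of $\li$ span $\Q_p(\zeta)$. So its values at primitive roots span the hyperplane $\tr=0$, and the only relation between them is that their sum is zero. Let $\mathcal L$ be the $\Z_p$-module they generate. Since $m\mid\varphi(n)$, we obtain a homomorphism
\[
\rho:\mathcal L\longrightarrow\Z/m,\qquad \rho(\li(\xi))=n/\ord(\xi)\quad(\xi\ne1).
\]
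It vanishes on $\mathcal L\cap\Q_p(\zeta_m)$. Indeed, the coefficients of such an element are constant on the orbits of $\Gal(\Q_p(\zeta)/\Q_p(\zeta_m))$, and these orbits have $m$ elements.

\begin{lem}
\label{cyclo}
Let $v$ be a unit of $\Z_p[\zeta_m][t]/(t^n-1)$. Let $\xi_0$ be a primitive $n$-th root of unity with $\tr\log v(\xi_0)=0$. Then $\log v(\xi_0)\in\mathcal L$, and
\[
\rho(\log v(\xi_0))\equiv\Bigl(1-\frac1p\Bigr)\sum_{\xi\in\mu_n}\tr\log v(\xi)\pmod m .
\]
\end{lem}

\begin{proof}
Lift $v$ to a unit $\tilde v$ of the local ring $\Z_p[\mu_m\times\langle t\rangle]$. Let $\Phi$ be the endomorphism of this group ring which raises group elements to the $p$-th power. Since $\tilde v^p\equiv\Phi(\tilde v)\pmod p$, we have
\[
\log\tilde v-\tfrac1p\Phi(\log\tilde v)=\tfrac1p\log\bigl(\tilde v^p/\Phi(\tilde v)\bigr)=\sum_{\eta,k}b_{\eta,k}[\eta]t^k,\qquad b_{\eta,k}\in\Z_p .
\]
Inverting $1-\Phi/p$ gives $\log v(\xi)=\sum b_{\eta,k}\li(\eta\xi^k)$. By hypothesis the terms in $\li(1)$ cancel when $\xi=\xi_0$, so $\log v(\xi_0)\in\mathcal L$.

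In the asserted congruence, the coefficient of $b_{\eta,k}$ on the left is $n/\ord(\eta\xi_0^k)$. On the right it is the number of $\xi\in\mu_n$ with $\eta\xi^k=1$. If $\gcd(k,n)<m$, both numbers equal $\gcd(k,n)$. Otherwise both are divisible by $m$.
\end{proof}

Put $\theta=(1-1/p)\log5$. It has valuation $1$ if $p=2$, and $0$ if $p=3$. Taking $v=1+t+\dots+t^4$ in the lemma, we find
\begin{equation}
\label{theta}
\rho\Bigl(\log\frac{1-\xi_0^5}{1-\xi_0}\Bigr)\equiv\theta\pmod m .
\end{equation}

\subsection{Siegel units}
Let $\mathcal F_n$ be the field of modular functions of level $n$ over $\Q(\zeta)$. Over this field we identify $E[n]$ with the group $V=(\Z/n)^2$ of row vectors, so that $Q=(m,0)$. Let $V^*$ be the set of vectors of order $n$, modulo $\pm1$. A \emph{line} is a cyclic subgroup $\Lambda\subset V$ of order $n$, and $\Lambda^*\subset V^*$ is its set of generators. For a function $\mu$ on $V^*$ we put $\mu(\Lambda)=\sum_{a\in\Lambda^*}\mu(a)$.

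A matrix $\alpha\in{\rm GL}_2(\Z/n)$ acts on $\mathcal F_n$, and on the constants through its determinant. The $q$-expansion of $u^\alpha$ is the value of $u$ on the Tate curve with level structure $a\mapsto q^{(a\alpha)_1/n}\zeta^{(a\alpha)_2}$. We write $\lc_\alpha(u)$ for its leading coefficient.

We compute in $\mathcal F_n^\times\otimes\Q$, written multiplicatively, and use three known facts.
\begin{enumerate}
\item[(a)] The Siegel units $g_a$, $a\in V^*$, satisfy $g_a^\alpha=g_{a\alpha}$ and $\ord_qg_a=\frac12B_2(\{a_1/n\})$, where $B_2(t)=t^2-t+\frac16$. The leading coefficient of $g_a$ is $1-\zeta^{a_2}$ if $a_1=0$, and $1$ otherwise.
\item[(b)] Modulo constants, the $g_a$ span the modular units of level $n$ over $\Q$. The only relation is that $\prod_ag_a$ is constant.
\item[(c)] The elements $1-\zeta^k$, for $k\in(\Z/n)^\times/\pm1$, form a basis of $\Z[\zeta,1/p]^\times\otimes\Z_{(p)}$.
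\end{enumerate}
For (a) and (b) see \cite[Chapter 2, \S\S1--3]{kl}. Fact (c) holds because $p$ does not divide the class number of $\Q(\zeta)$; see \cite[Theorems 8.2 and 10.4]{wa}.

\subsection{Proof of Theorem \ref{univ}}
For $y\in G(S_m)$, let $\mathfrak d_y$ be the fibre over $5$ of the section $y$. It is a Cartier divisor on $G$, because $G$ is \'etale away from $p$. Formulas \eqref{geom} and \eqref{cc} give
\[
24\,\psi(Q)=\OO(\mathfrak d_Q-\mathfrak d_0).
\]
Since $m\psi(Q)=0$, it is enough to prove the following: \emph{if $k(\mathfrak d_Q-\mathfrak d_0)$ is the divisor of a function $F$ on $G$, then $w\mid k$.}

For $y\in V$, the value $F(y)\in\mathcal F_n$ is $5^{e(y)}$ times a unit on the normalization of $S_m$ in $\mathcal F_n$. Here $e(Q)=k$, $e(0)=-k$, and $e(y)=0$ otherwise. Put
\[
x=(0,1),\qquad u=F(x),\qquad e_\Lambda=\sum_{y\in x+\Lambda}e(y).
\]
Then $e_\Lambda=k$ for $\Lambda=\langle(-m,1)\rangle$, $e_\Lambda=-k$ for $\Lambda=\langle(0,1)\rangle$, and $e_\Lambda=0$ for all other lines.

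\smallskip
\emph{Step 1: leading coefficients.} Given a line $\Lambda$, choose $\alpha$ such that $\Lambda\alpha=0\times\Z/n$ and $x\alpha=(h,h')$ with $h'$ invertible. We claim that
\begin{equation}
\label{lead}
\rho(\log\lc_\alpha(u))\equiv\theta\, e_\Lambda\pmod m .
\end{equation}

The Tate curve, its level $m$ structure and the coset $q^{h/n}\mu_n$ are all defined over $\Z[\zeta_m]((q^{1/n}))$. On this coset, $F$ is a Laurent series with coefficients in $\Z[\zeta_m,1/5][t]/(t^n-1)$. Its values at $t=\xi\in\mu_n$ are the expansions of the $F(y)^\alpha$, for $y\in x+\Lambda$. The leading coefficient of each is $5^{e(y)}$ times a unit of $\Z[\zeta]$.

These series are congruent to one another modulo $1-\zeta$, so they all have the same order. The leading coefficient $v(t)$ of $F$ thus specializes to their leading coefficients. In particular it is a unit of the local ring $\Z_p[\zeta_m][t]/(t^n-1)$. As $\tr\log$ vanishes on $\Z[\zeta]^\times$, Lemma \ref{cyclo} with $\xi_0=\zeta^{h'}$ gives \eqref{lead}.

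\smallskip
\emph{Step 2: exponents.} By (b), $u=\kappa\prod_ag_a^{\mu(a)}$, with $\kappa$ constant and $\mu:V^*\to\Q$ determined up to an additive constant. Whenever $\Lambda\alpha=0\times\Z/n$, we have
\begin{equation}
\label{lcform}
\lc_\alpha(u)=\kappa^{\alpha}\prod_{a\in\Lambda^*}\bigl(1-\zeta^{(a\alpha)_2}\bigr)^{\mu(a)},
\end{equation}
and the left side is a unit of $\Z[\zeta]$. For a given $a$, take $\alpha$ of determinant $1$ with $a\alpha=(0,1)$. The exponent of $1-\zeta$ in \eqref{lcform} shows, by (c), that $\mu(a)$ modulo $\Z_{(p)}$ is independent of $a$. So we may assume that $\mu$ has values in $\Z_{(p)}$. Taking valuations in \eqref{lcform} shows that $\mu(\Lambda)$ is independent of $\Lambda$.

The function $u$ is fixed by $H=\{\alpha\equiv1\bmod m:\ x\alpha=x\}$. For $\alpha\in H$, the difference $\mu(a\alpha)-\mu(a)$ is constant by (b), and has sum zero. So $\mu$ is $H$-invariant, and $\kappa\in\Q(\zeta_m)^\times\otimes\Q$. The orbit of $a$ under $H$ is
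\[
a+\delta V,\qquad \delta=\gcd(ma_1,n).
\]
Looking at the line through $(1,0)$, we see that $\mu(\Lambda)=mb$ with $b\in\Z_{(p)}$.

Choose one generator, up to sign, of each cyclic subgroup of order $m$ in $(\Z/m)^2$. Let $\mu_0$ be the indicator function of the $a\in V^*$ which reduce to a chosen generator. It is $H$-invariant, and $\mu_0(\Lambda)=m$. So $\mu-b\mu_0$ has sum zero on each line. It therefore has sum zero on each cycle of the permutation induced by $5$ on the set of $H$-orbits. Hence there is an $H$-invariant function $\nu:V^*\to\Z_{(p)}$ with
\begin{equation}
\label{nu}
\mu(a)=b\mu_0(a)+\nu(5^{-1}a)-\nu(a).
\end{equation}

Substitute this in \eqref{lcform}. The factor coming from $\kappa$ and $b\mu_0$ lies in $\Q(\zeta_m)^\times\otimes\Q$. Its logarithm lies in $\mathcal L$, since the logarithms of all the other terms do, and so it is killed by $\rho$. Now \eqref{theta} and \eqref{lead} give $\theta\nu(\Lambda)\equiv\theta e_\Lambda\pmod m$. In particular
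\begin{equation}
\label{mass}
\nu(\Lambda)\equiv e_\Lambda\pmod w .
\end{equation}

\smallskip
\emph{Step 3: the quadratic relation.} The order of each $u^\alpha$ lies in $\frac1n\Z$. By (a), this gives the congruence $\sum_a\mu(a)(r^2-nr)\equiv0\pmod{2n}$ in $\Z_{(p)}$, for each of the forms $r=a_1$, $a_2$, $a_1+a_2$. Note that $r^2-nr$ modulo $2n$ depends only on $r$ modulo $n$. Subtracting, we obtain
\begin{equation}
\label{quad}
\sum_a\mu(a)a_1a_2\equiv0\pmod n .
\end{equation}

For a coset $O=a+\delta V$ with $m\mid\delta\mid n$, put $d=n/\delta$. Modulo $n$, the sum over $O$ of the product of the two coordinates is
\[
I(O)=\bigl(da_1+\tfrac12n(d-1)\bigr)\bigl(da_2+\tfrac12n(d-1)\bigr).
\]
For $\delta=m$ this is divisible by $n$, so $\mu_0$ contributes nothing to \eqref{quad}. By \eqref{nu} we get $24\sum\nu(a)a_1a_2\equiv0\pmod n$, that is,
\begin{equation}
\label{quadnu}
\sum_a\nu(a)a_1a_2\equiv0\pmod{wm}.
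\end{equation}

Now let $O$ be the $H$-orbit of $a$, and $\Lambda$ the line through $a$. Then $m\mid da_1$, so $md\mid I(O)$. It follows that $I(5^iO)\equiv25^iI(O)\equiv I(O)\pmod{wm}$. Each orbit $5^iO$ meets $\Lambda^*$ in $d$ points. So the cycle of $O$ contributes $(I(O)/d)\,\nu(\Lambda)$ to \eqref{quadnu}.

By \eqref{mass}, this contribution vanishes modulo $wm$ unless the cycle contains $(0,1)$ or $(-m,1)$. For these two vectors $d=1$, and the contributions are $0$ and $-mk$ respectively. Thus $wm\mid mk$, and $w\mid k$. \qed


\section{Specialization to rings of integers}

Let $R\supseteq\Z[j]$ be a normal domain, finite over $\Z[j]$, and put $Y=\Spec R$. Let $\Sigma$ be a finite set of primes. If $2\in\Sigma$, assume that $\sqrt{-1}\in R$. Let $S\subseteq Y$ be a regular open subscheme whose complement $\Xi$ is a finite set of closed points over $\Sigma$.

\begin{thm}
\label{spec}
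For each $p\in\Sigma$, let $G_p\to S$ be finite and flat, and \'etale over $S[1/p]$. Let $\lambda_p$ be a Cartier divisor on $G_p$, supported over $p$, whose class in $\pic(G_p)$ has order $p$. Then there are a number field $K$ and a point of $S(\OO_K)$ such that, for every $p\in\Sigma$, the pull-back of $\OO(\lambda_p)$ to $G_p\times_S\Spec\OO_K$ is non-trivial.
\end{thm}

We omit the index $p$ in constructions which are carried out for each $p\in\Sigma$.

\subsection{Monic functions and local points}
Let $\bar Y$ be the normalization of $\mathbb P^1_\Z$ in the fraction field of $R$, and $C$ the scheme-theoretic inverse image of $\infty$. For $A=\Z$, $\Z_\ell$ or $\F_\ell$, call a function on $Y_A$ \emph{monic of degree $d$} if it belongs to
\[
j^d+H^0\bigl(\bar Y_A,\OO((d-1)C)\bigr).
\]
We use the same language on finite normal covers of $Y$, connected or not. The zero scheme of a monic function is finite and flat over $A$. Products and norms of monic functions are monic. Unless we say otherwise, a \emph{zero} means a zero in characteristic $0$.

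We shall use the following standard facts, in which $A=\Z$ or $\Z_\ell$.
\begin{enumerate}
\item[(M1)] Let $Z$ be a closed subscheme, finite over $A$. For all large $d$, every function on $Z$ extends to a monic function of degree $d$. A general extension has simple zeros outside $Z$, which avoid any given finite set. On a cover of $Y$, these geometric zeros also have distinct images in $Y$. The extensions over $\Z$ are dense in the product, over finitely many $\ell$, of the sets of extensions over $\Z_\ell$.
\item[(M2)] Let $g$ be monic over $\Z_\ell$, and let $g'$ be monic of the same degree and close to $g$. Every zero of $g'$ is close to a zero of $g$, whose residue field it contains. If the zeros of $g$ are simple, this is a bijection preserving residue fields.
\item[(M3)] Let $g\in R$ be monic of degree $d$. Let $b\in H^0(\bar Y,\OO((d-1)C))$ have no zero in common with $g$. On a given connected finite normal cover of $Y_\Q$, the zero scheme of $g+zb$ is a single reduced point for infinitely many $z\in\Z$.
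\end{enumerate}
In (M1), existence is Serre vanishing. The extensions form a coset of a lattice, which gives density. The differences of extensions separate points and tangent vectors away from $Z$, so the assertions on general extensions follow by counting dimensions. Fact (M2) is continuity of roots together with Krasner's lemma. Fact (M3) is Hilbert's irreducibility theorem for the function $g/b$.

Call a monic function \emph{suitable} if its zeros are simple and it vanishes at no point of $\Xi$.

A \emph{local point} over a prime $\ell$ is a closed point $s$ of $Y_{\Q_\ell}$ which extends to a morphism $\Spec\OO_s\to S$, where $\OO_s$ is the ring of integers of $k(s)$. The \emph{local zeros} of a suitable function in $R$ are its zeros on the various $Y_{\Q_\ell}$. For a local point $s$, put
\[
J_s=\OO(G\times_Sk(s))^\times,\qquad U_s=\OO(G\times_S\OO_s)^\times .
\]
The divisor $\lambda$ gives an element $\lambda_s\in J_s/U_s$, which is trivial if $\ell\ne p$.

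The implicit function theorem identifies the fibres of an \'etale cover at nearby $k(s)$-points. Under this identification, $U_s$, $\lambda_s$, and the non-zero values of a function modulo $N$-th powers are locally constant.

\subsection{Detection by finitely many points}

\begin{lem}
\label{finite}
There are a suitable $f_0\in R$ and, for each $p\in\Sigma$, a power $N=N_p\geq3$ of $p$, with the following property. No class $\epsilon\in H^1(G_\Q,\mu_N)$ satisfies
\begin{equation}
\label{loc}
\epsilon(s)\in\lambda_sU_sJ_s^N
\end{equation}
at all the local zeros $s$ of $f_0$.
\end{lem}

\begin{proof}
A normal scheme of finite type over $\Z$ has finitely generated unit and Picard groups \cite[Chapter 2, \S7]{l}. Let $\Gamma$ be the group of Cartier divisors on $G$ generated by $\lambda$ and the divisors of units of $G[1/p]$. It is finitely generated. We first prove that
\begin{equation}
\label{inj}
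\Gamma\otimes\Z_p\longrightarrow\prod_{s\mid p}\bigl((J_s/U_s)\otimes\Z_p\bigr)\quad\text{is injective.}
\end{equation}

Let $\gamma$ be in the kernel. Let $\tilde G$ be the normalization of $G$, and $\Gamma_0\subseteq\Gamma$ the kernel of pull-back to $\tilde G$. Taking valuations at local points with general reduction shows that $\gamma\in\Gamma_0\otimes\Z_p$. We view $\Gamma_0$ as a group of sections of $\OO_{\tilde G}^\times/\OO_G^\times$.

Let $y\in S$ be a closed point over $p$, with completed local ring $A$. Consider the profinite group
\[
\Pi_y=(\OO_{\tilde G}\otimes A)^\times/(\OO_G\otimes A)^\times .
\]
It embeds continuously in the product of the $J_s/U_s$, for $s$ through $y$. Indeed, taking coordinates in a basis of $\OO_G\otimes A$, it suffices to see that an element $a/b$ of $A[1/p]\setminus A$ is non-integral at some $s$. Take $a$ and $b$ coprime in the factorial ring $A$. If $a$ is a unit, any $s$ will do. Otherwise the elements $b-a^k$, $k\geq2$, are pairwise coprime non-units. A prime factor of one of them which does not divide $p$ defines the required $s$. So $\gamma$ is trivial in the pro-$p$ part of every $\Pi_y$.

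Let $\Theta$ be the normalization of the reduced fibre of $\tilde G\times_G\tilde G$ over $p$. It is a disjoint union of points and smooth curves over $\F_p$. The formula $u\mapsto{\rm pr}_1^*u/{\rm pr}_2^*u$ defines a map $\Gamma_0\to\OO(\Theta)^\times$; let $\Gamma_1$ be its kernel. For a curve $\Theta'$ in $\Theta$ and a closed point $z\in\Theta'$, the map
\[
\OO(\Theta')^\times\otimes\Z_p\longrightarrow1+\hat{\mathfrak m}_z
\]
is injective modulo $p$, since a function with zero differential is a $p$-th power. Its target is torsion-free, so it is injective. The triviality of $\gamma$ in the $\Pi_y$ therefore implies that $\gamma\in\Gamma_1\otimes\Z_p$.

Consider a generic point of $G_{\F_p}$, with residue field $\kappa$. An element of $\Gamma_1$ is represented there by a unit $u$ which has the same image under all $\kappa$-homomorphisms $\OO_{\tilde G}\otimes\kappa\to\bar\kappa$. So some $u^{p^k}$ is congruent to a unit of $\OO_G$ modulo the radical of $\OO_{\tilde G}$. A further $p$-power lies in $\OO_G^\times$. As $G$ is Cohen--Macaulay, it follows that $\Gamma_1$ is a finite $p$-group. It embeds in $\prod_y\Pi_y$, so $\gamma=0$. This proves \eqref{inj}.

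The groups $H^1(G[1/p],\mu_{p^k})$ are finite, and their inverse limit is $\OO(G[1/p])^\times\otimes\Z_p$. Suppose that each of them contained a class satisfying \eqref{loc} at all $s\mid p$. By compactness and \eqref{inj}, $\lambda$ would lie in the image of this limit in $\Gamma\otimes\Z_p$. This is impossible, because the class of $\lambda$ has order $p$. So we may fix $N$ such that every class in $H^1(G[1/p],\mu_N)$ violates \eqref{loc} at some $s\mid p$.

Any other class in $H^1(G_\Q,\mu_N)$ has valuation not divisible by $N$ along some component of a fibre $G_{\F_\ell}$, with $\ell\ne p$. It violates \eqref{loc} at a local point transversal to the image of that component at a general point.

Start with any suitable function. For $\ell$ outside a finite set $T\ni p$, the scheme $G$ is smooth over $\Z_\ell$ and the zero scheme of the function is \'etale. Then \eqref{loc} at its zeros over $\ell$ forces $\epsilon$ to extend across $G_{\F_\ell}$. Only the finitely many classes of $H^1(G[1/T],\mu_N)$ remain. Exclude each of them by one local point. By (M1) and (M2), we may multiply our function by suitable functions having zeros close to these points, keeping all zeros simple. Doing so for all $p\in\Sigma$ gives $f_0$.
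\end{proof}

\subsection{Hilbert symbols}
Let $X=X_p$ be the normalization of $Y$ in $G_\Q\otimes\Q(\zeta_N)$, and put $\Delta=(\Z/N)^\times$. For a field $k$ of characteristic $0$, containing $\sqrt{-1}$ if $p=2$, the groups $H^i(\Gal(k(\zeta_N)/k),\mu_N)$ vanish for $i\geq1$. Hence
\begin{equation}
\label{desc}
H^1(G_\Q,\mu_N)=H^1(X_\Q,\mu_N)^\Delta,\qquad J_s/J_s^N\hookrightarrow H^1(X_s,\mu_N).
\end{equation}
For $\eta\in\OO(X_s)^\times$, the Hilbert symbols of order $N$ define a character
\[
\chi_{\eta,s}:J_s\longrightarrow\Q/\Z,\qquad u\longmapsto\sum_{x\in X_s}(\eta,u)_{N,x}.
\]
We write $\pic(\bar X_A,C)$ for the group of line bundles on $\bar X_A$ trivialized along $C$.

\begin{lem}
\label{cft}
There is a suitable $f\in R$, with zero scheme $D$, having the following property. Exclude any sufficiently large finite set of primes, and call the others good. Then, for every sufficiently large finite set $\QQ$ of good primes and every $p\in\Sigma$, there is $\eta\in\OO(X_{D_\Q})^\times$ such that:
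\begin{enumerate}
\item[(i)] $\chi_{\eta,s}(U_s)=0$ for every local zero $s$ of $f$ not over $\QQ$;
\item[(ii)] the sum of the $\chi_{\eta,s}(\lambda_s)$, over the zeros $s\mid p$ of $f$, is non-zero;
\item[(iii)] for $q\in\QQ$, the divisor $\sum_xv_x(\eta)[x]$, where $x$ runs over the points of $X_D\otimes\F_q$, has class in $N\pic(\bar X_{\F_q},C)$.
\end{enumerate}
\end{lem}

The Chebotarev argument in the proof is in the spirit of Wiesend's covering data \cite{wi}.

\begin{proof}
Let $D_0$ be the zero scheme of $f_0$ in $Y_\Q$. Choose a connected Galois \'etale cover $Z\to Y_\Q$ which splits each $X_\Q$, and such that every $Y$-morphism $Z\to X$ kills $H^1(X_{\bar\Q},\mu_N)$. Enlarge its field of constants $F$, keeping it Galois over $\Q$, so that two conditions hold. First, all points of $Z$ above $D_0$ have residue field $F$. Second, every class in $H^1(X_{D_0},\mu_N)$ unramified outside $p$ dies at these points; there are only finitely many such classes.

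Apply (M3) to $g=f_0$ and $b=\prod_{p\in\Sigma}p$. We get a suitable $f_1$ with no zero in common with $f_0$, whose zero scheme on $Z$ is a single reduced point. Put $f=f_0f_1$, and let $D_1$ be the zero scheme of $f_1$ in $Y_\Q$. We require of a good prime that it lie outside $\Sigma$, that $D$ be \'etale there, and that $Y$, $X$, $Z$ and their reduced boundaries have good reduction there.

Let $\mathcal E=\OO(X_{D_\Q})$, a product of number fields containing $\mu_N$, and let $\mathbb I$ be its id\`ele group. For $q$ good, let $W_q$ be the group of units of $X_D\otimes\Z_q$ whose Kummer class modulo $q$ is the restriction of an element of $H^1(X_{\F_q},\mu_N)$. Consider the compact subgroup
\[
W_\QQ=\prod_{s\nmid\QQ}U_s\times\prod_{q\in\QQ}W_q\subset\mathbb I .
\]
Represent the $\lambda_s$ by an id\`ele $\boldsymbol\lambda$ supported over $p$.

It suffices to show that $\boldsymbol\lambda\notin\mathcal E^\times\mathbb I^NW_\QQ$ for all large $\QQ$. Indeed, this subgroup is closed. Class field theory and Kummer theory then give $\eta\in\mathcal E^\times$ whose global Hilbert symbol kills $W_\QQ$ but not $\boldsymbol\lambda$. This yields (i) and (ii). It also shows that the divisor in (iii) is killed by $H^1(X_{\F_q},\Z/N)$. By class field theory for curves over finite fields \cite[Chapter VI]{se}, that group is dual to $\pic(\bar X_{\F_q},C)/N$, whence (iii).

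Suppose on the contrary that $\boldsymbol\lambda\in e\,\mathbb I^NW_\QQ$, with $e\in\mathcal E^\times/\mathcal E^{\times N}$, for a cofinal family of sets $\QQ$. These classes $e$ are unramified outside $p$, so they are finite in number. We may therefore assume that $e$ is independent of $\QQ$. Then $e$ lies in the image of $W_q$ for every good $q$. It is also $\Delta$-invariant at almost all places, hence $\Delta$-invariant.

Fix a $Y$-morphism from $Z$ onto a component $X^0$ of $X_\Q$. Let $z_0,z_1\in Z(\bar\Q)$ lie above $D_0$ and $D_1$ respectively, on the same geometric component. Let $x_0,x_1$ be their images in $X^0$, and $e_{x_0},e_{x_1}$ the Kummer characters of $e$ at these points. We claim that, for $\tau\in\Gal(\bar\Q/\Q)$ and $g\in\Gal(Z/X^0)$,
\begin{equation}
\label{frob}
\tau z_0=gz_0\ \text{ and }\ \tau z_1=gz_1\quad\Longrightarrow\quad e_{x_0}(\tau)=e_{x_1}(\tau).
\end{equation}
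By Chebotarev we may replace $\tau$ by a Frobenius element at a good prime $q$. The twisted Frobenius $g^{-1}\tau$ defines an $\F_q$-form of the reduction of our geometric component. This form is geometrically connected, maps to $X_{\F_q}$, and has the reductions of $z_0$ and $z_1$ as rational points. By tame specialization, every class of $H^1(X_{\F_q},\mu_N)$ becomes geometrically trivial on it, hence constant. Since $e$ comes from $W_q$, the claim follows.

Apply \eqref{frob} with $g=1$. If $\tau$ fixes $z_1$, it fixes $F$. So it fixes $z_0$, and $e_{x_0}(\tau)=1$. Thus $e_{x_1}$ factors through $\Gal(k(z_1)/k(x_1))=\Gal(Z/X^0)$. Consequently there is a unique $\epsilon\in H^1(X_\Q,\mu_N)$ which dies on $X\times_YZ$ and agrees with $e$ above $D_1$. By uniqueness it is $\Delta$-invariant.

The class $\epsilon$ also agrees with $e$ above $D_0$. To see this, let $\sigma$ fix $x_0$ and write $\sigma z_0=gz_0$. Choose $\tau$ with $\tau z_1=gz_1$. Then $\tau$ and $\sigma$ agree on $F$, since both restrictions are determined by $g$. Hence $\tau z_0=gz_0$, and \eqref{frob} gives
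\[
e_{x_0}(\sigma)=e_{x_0}(\tau)=e_{x_1}(\tau)=\epsilon(g).
\]

By \eqref{desc}, $\epsilon$ comes from $G_\Q$. Fix one set $\QQ$ of our family. Then $\epsilon$ satisfies \eqref{loc} at the local zeros of $f_0$ not over $\QQ$, again by \eqref{desc}. It does so over $\QQ$ as well, since $e$ and $X/G$ are unramified there. This contradicts Lemma \ref{finite}.
\end{proof}

\subsection{The auxiliary primes}
We now prepare to remove the ramification at $\QQ$. Let $X'=X'_p$ be defined as $X$ was, with $\zeta_{N^2}$ in place of $\zeta_N=\zeta_{N^2}^N$. Put
\[
\X=\coprod_{p\in\Sigma}(X_p\sqcup X'_p),\qquad P=\prod_{p\in\Sigma}N_p,\qquad M=r!\,P^{2r},
\]
where $r$ is the degree of $\X$ over $Y$. We say that $X_p$ has \emph{level} $N_p$ and that $X'_p$ has level $N_p^2$. A \emph{level power} is an $N_p$-th power on each $X_p$ and an $N_p^2$-th power on each $X'_p$.

Let $h$ be a function on $\X$ which is invertible on $\X_s$. For each $p$, define $\chi_{h,s}$ as before, summing over $(X\sqcup X')_s$ the Hilbert symbols whose order is the level. Call $s$ \emph{harmless} for $h$ if $\chi_{h,s}(U_s)=0$ for every $p$. This condition is open in $s$ and in $h$. It holds if $s$ is not over $\Sigma$ and the valuations of $h$ on $\X_s$ are divisible by the level.

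Take $f$ as in Lemma \ref{cft}. We ask in addition that good primes be prime to $M$, that $\bar\X$ be smooth there, and that they be large in terms of $P$ and the degree of $\X_D$. Choose $\QQ$ as in that lemma, and put $c=\prod_{q\in\QQ}q$. By Dirichlet's theorem, we may add one prime to $\QQ$ so that
\[
c\text{ is an $M$-th power in $\Z_p^\times$ for every }p\in\Sigma .
\]
Then choose the elements $\eta$. We write $\Nm$ for the norm of $X'/X$.

\begin{lem}
\label{local}
Let $q\in\QQ$, and let $d$ be a large multiple of $P^2$. There are a monic function $h_q$ of degree $d$ on $\X_{\Z_q}$, a unit $\xi_q$ on each $X'_D\otimes\Z_q$, and a suitable function $f_q$ on $Y_{\Z_q}$ with $\deg f_q\equiv\deg f\pmod M$, such that:
\begin{enumerate}
\item[(a)] on $(X\sqcup X')_{D}\otimes\Q_q$, the function $h_q$ equals $\bigl(\eta\,\Nm(\xi_q)^{-P/N},\ \xi_q^P\bigr)$ up to a level power;
\item[(b)] the zeros of $f_q$ are harmless for $h_q$;
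\item[(c)] at every point of $Y_{\Q_q}$ lying under a zero of $h_q$, the value of $cf_q/f$ is a non-zero $M$-th power in the residue field.
\end{enumerate}
\end{lem}

\begin{proof}
At a point $x$ of $\X_D\otimes\F_q$, the completed local ring of $\X$ is $W_x[[f]]$, with $W_x$ unramified over $\Z_q$. For $t\in W_x^\times$, let $[x,t]$ be the horizontal divisor $f=ct$ through $x$.

\emph{Construction of $h_q$ on $X$.} Choose integers $a_x\geq0$ congruent to $v_x(\eta)$ modulo $N$, and put $\mathfrak z=\sum a_x[x,1]$. The map $\pic(\bar X_{\Z_q},C)\to\pic(\bar X_{\F_q},C)$ is surjective with pro-$q$ kernel. By (iii), the class of $\mathfrak z$ is therefore of the form $N\delta$. By Serre vanishing, $\OO((d/N)C)-\delta$ is represented by an effective horizontal divisor $\mathfrak b$ disjoint from $C$ and $X_D$. Here $\OO(C)$ is trivialized along $C$ by $j$. So $\mathfrak z+N\mathfrak b$ is the divisor of a monic function $h_q$ of degree $d$. Its restriction to $X_D$ has valuation $a_x$ at $x$.

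\emph{Construction of $\xi_q$.} The norm $\Nm$ is surjective on units over $q$, and $P/N$ is prime to $N$. So we can choose $\xi_q$ such that (a) holds on $X$. We may still multiply $\xi_q$ by the $P$-th power of a unit. In this way we arrange that $\xi_q^P$ takes pairwise distinct values, all different from $1$, at the geometric points of $\coprod_pX'_{p,D}\otimes\F_q$. This amounts to avoiding a hypersurface of bounded degree over $\F_q$, which is possible because $q$ is large.

\emph{Construction of $h_q$ on $X'$.} Repeat the first construction at level $N^2$, with
\[
\mathfrak z'=\sum_x\bigl([x,\xi_q(x)^P]+(N^2-1)[x,1]\bigr),
\]
taking $\delta$ to lift the class of $\sum_x[x]$. We get a monic $h_q$ with divisor $\mathfrak z'+N^2\mathfrak b'$, whose reduction modulo $q$ is the $N^2$-th power of a monic function. In $W_x[[f]]$ it is thus the product of $(f-c\xi_q(x)^P)(f-c)^{N^2-1}$ and the $N^2$-th power of a unit. Setting $f=0$ gives (a) on $X'$.

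\emph{Construction of $f_q$.} By the choice of $\xi_q$, there is a monic polynomial $\phi$ over $\Z_q$, of degree divisible by $M$, with $\phi(1)=1$ and $\phi(\xi_q(x)^P)=\xi_q(x)$ for all $x$. Put
\[
f^{(1)}=c^{P\deg\phi}\bigl(\phi(f/c)^P-cu\bigr),
\]
where $u\in\Z_q^\times$ is chosen so that the zeros are simple. This function is monic, and congruent to $f^{P\deg\phi}$ modulo $q$.

Let $B'\subset Y_{\Z_q}$ be the reduced image of all the divisors $\mathfrak b$ and $\mathfrak b'$. It is disjoint from $D$. By (M1), choose a general monic $f^{(2)}$, of degree congruent to $\deg f$ modulo $M$, equal to $1$ on $D$ and to $c^{M-1}f$ on $B'$. Put $f_q=f^{(1)}f^{(2)}$.

We check (b). At a zero of $f^{(1)}$, the number $t=f/c$ is integral and $\phi(t)^P=cu$. So $P$ divides the valuation $v(c)$. Moreover $t$ is not congruent to $1$ or to any value of $\xi_q^P$, since $\phi$ is a unit at those. The valuations of $h_q$ above this zero are therefore $a_xv(c)$ on $X$, and $N^2v(c)$ on $X'$. They are divisible by the level. A zero of $f^{(2)}$ is not on $B'$ and reduces outside $D$, where the divisor of $h_q$ is itself divisible by the level. This proves (b).

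We check (c). Under a point of $\mathfrak z$ or $\mathfrak z'$ we have $f=ct$, with $t$ a unit and $\phi(t)^P=t$. There $cf_q/f$ is the product of $c^{P\deg\phi}$ and a unit congruent to $1$. At a point of $B'$, it is the product of $c^Mf^{P\deg\phi}$ and a unit congruent to $1$. Both are $M$-th powers, as $q\nmid M$.
\end{proof}

\subsection{Proof of Theorem \ref{spec}}
\emph{A global function on $\X$.} Apply Lemma \ref{local} with the same large $d$ for all $q\in\QQ$. Choose $\xi\in\OO(X'_{D_\Q})^\times$ close to every $\xi_q$, and put
\[
\eta^*=\bigl(\eta\,\Nm(\xi)^{-P/N},\ \xi^P\bigr).
\]
We have $(\xi^P,u)_{N^2}=(\xi^{P/N},u)_N$. So the projection formula gives $\chi_{\eta^*,s}=\chi_{\eta,s}$ at every local zero of $f$.

By (a) and weak approximation, we may multiply $\eta^*$ by a level power so that it belongs to $\OO(\X_D)$ and is close to the restriction of each $h_q$. By (M1), it extends to a monic function $h$ on $\X$ which is close to each $h_q$. By (M2), properties (b) and (c) then hold for $h$.

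Let $b\in R$ be the norm of $h$, and $B$ its reduced zero scheme. It does not meet $D$ in characteristic $0$. For a large integer $k$, put
\[
\beta=c^{kM-1}f|_B .
\]
Let $T$ consist of $\Sigma$, $\QQ$, and the primes over which $B$ meets $D$.

\smallskip
\emph{Local extensions of $\beta$.} For each $\ell\in T$, we find a suitable $f_\ell$ over $\Z_\ell$, with harmless zeros and $\deg f_\ell\equiv\deg f\pmod M$, such that
\[
\beta=\tau_\ell^M\,f_\ell|_B\qquad\text{for some }\tau_\ell\in\OO(B)\otimes\Z_\ell .
\]
\begin{itemize}
\item If $\ell\in\Sigma$, take $f_\ell=f$. Its zeros are harmless by (i). By the choice of $c$, we can take for $\tau_\ell$ a constant in $\Z_\ell^\times$.
\item If $\ell\in\QQ$, take the function of Lemma \ref{local}. By (c), $\tau_\ell$ exists in $\OO(B)\otimes\Q_\ell$, and it lies in $\OO(B)\otimes\Z_\ell$ for large $k$.
\item Otherwise take $\tau_\ell=1$ and $f_\ell=fg$. Here $g$ is a general monic function of degree divisible by $M$, equal to the unit $c^{kM-1}$ on $B$. The zeros of $f$ are harmless by (i), and $h$ is a unit above the zeros of $g$.
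\end{itemize}

Let $Y_h\to Y$ be the smallest connected normal cover over which $\X_\Q$ splits and $h$ becomes a level power on each sheet. Its degree $M_h$ divides $M$. By (M1), choose a general monic function on $Y_h\otimes\Z_\ell$ equal to $\tau_\ell^{M/M_h}$ above $B$. If $\ell\in\Sigma$, impose the same constant value above $\Xi$. Let $g_\ell$ be its norm to $Y$.

Then $g_\ell$ is suitable, and $g_\ell|_B=\tau_\ell^M$. Each zero $s$ of $g_\ell$ lies outside $B$ and lifts to a point of $Y_h(k(s))$. So $h$ is a level power on $\X_s$, and $\chi_{h,s}=0$. The degree of $g_\ell$ can be any large multiple of $M$. We can therefore arrange that the functions $f_\ell g_\ell$, for $\ell\in T$, are suitable and have the same large degree. They all restrict to $\beta$, and their zeros are harmless.

\smallskip
\emph{The integral point.} By (M1), there is a monic $f'\in R$ which restricts to $\beta$ and is close to $f_\ell g_\ell$ for every $\ell\in T$. Apply (M3) to $f'$ and to the product of $b$ with a high power of $\prod_{\ell\in T}\ell$. We may then assume that the zero scheme of $f'$ in $Y_\Q$ is the spectrum of a number field $K$. It extends to a point of $S(\OO_K)$.

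Every finite place $s$ of $K$ is harmless for $h$. Over $T$ this follows from (M2). Outside $T$, the function $\beta$ is a unit, so the point does not meet $B$ and $h$ is a unit above it. Moreover, by (M2) and (ii),
\[
\sum_{s\mid p}\chi_{h,s}(\lambda_s)\neq0\qquad\text{for every }p\in\Sigma,
\]
since the places close to zeros of $g_p$ contribute nothing.

Suppose that the pull-back of $\OO(\lambda)$ were trivial. There would be $u\in\OO(G_K)^\times$ with $u\in\lambda_sU_s$ for all $s$. The fields composing $(X\sqcup X')_K$ are totally complex, so Hilbert reciprocity would give
\[
0=\sum_s\chi_{h,s}(u)=\sum_{s\mid p}\chi_{h,s}(\lambda_s).
\]
This is a contradiction. \qed


\section{The possible orders}

\subsection{Proof of Theorem \ref{main}}
By \eqref{geom} and Theorem \ref{upper}, the order of $\psi(Q)$ divides $576$. If it is not divisible by $6$, it divides $9$ or $64$. If it is divisible by $6$, then so is the order of $Q$. In that case $E(S)$ has a point of order $6$, and $24\psi(Q)=0$. This proves (1).

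Since $Q$ may be replaced by its multiples, it suffices for (2) to realize the orders $9$, $64$ and $24$. We keep the notation $p,w,m,n$ of Section 3. Note that $\psi$ commutes with base change, by \eqref{geom}.

We first observe that, for a point $Q$ of exact order $m$ on an elliptic curve over a base $S$, the class $\psi(Q)\in\pic(E[n])$ is trivial on $E[n][1/p]$. Indeed, on each connected component of that scheme, an $n$-torsion point $z$ is either zero or nowhere zero. So $L_{[0]}(z)$ is either trivial or the inverse of the bundle $\omega$ of invariant differentials. Now $Q$, $2Q$ and $3Q$ are nowhere zero over $S[1/p]$, so the Tate normal form trivializes $\omega$ there. For the bases used below, $\psi(Q)$ is therefore represented by a Cartier divisor supported over $p$.

\smallskip
\emph{Orders $9$ and $64$.} By Theorem \ref{univ}, the class $(m/p)\psi(Q)$ over $S_m$ has order $p$. Apply Theorem \ref{spec} to it, with $Y=Y(m)$ and $\Sigma=\{p\}$. We obtain an elliptic curve over some $\OO_K$ for which $\psi(Q)$ has order $m$.

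\smallskip
\emph{Order $24$.} The moduli problem $\Gamma_1(576)$ is represented over $\Z$ by a regular scheme $Y_1(576)$, finite over $\Z[j]$; see \cite{km}. Let $Y$ be the normalization of $Y_1(576)\otimes\Z[\sqrt{-1}]$, and $S$ its regular locus. The complement of $S$ is finite and lies over $2$. Write the universal point as $Q=Q_2+Q_3$, with $Q_2$ of order $64$ and $Q_3$ of order $9$. Let $\psi_p\in\pic(E[n])$ be the class invariant of $Q_p$. By Theorem \ref{upper}, $w\psi_p=0$.

We claim that $(w/p)\psi_p\ne0$ over $S$. Otherwise this class also vanishes over $Y$, since $E[n]$ is Cohen--Macaulay and $Y\setminus S$ has codimension $2$. Let $S'$ be the normalization of $S_m$ in the \'etale cover of $(S_m)_\Q$ which classifies a square root of $-1$ and a point of exact order $576/m$. It is finite and flat over the regular surface $S_m$. Its degree is $2\cdot72$ if $p=2$, and $2\cdot3072$ if $p=3$. In both cases the $p$-part of the degree is $w$.

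The scheme $S'$ maps to $Y$. So $w/p$ kills the pull-back to $S'$ of the class in Theorem \ref{univ}. Taking norms, we find that $w^2/p$ kills that class over $S_m$. This contradicts Theorem \ref{univ} and proves the claim.

Apply Theorem \ref{spec} with $\Sigma=\{2,3\}$ to the two classes $(w/p)\psi_p$. Over the resulting ring $\OO_K$, the classes $\psi_2$ and $\psi_3$ have orders $8$ and $3$. Both are restrictions of the class $\psi(Q)\in\pic(E[576^2])$. The order of the latter is thus a multiple of $24$, and it equals $24$ by (1). \qed

\subsection{Application to the Poincar\'e bundle}
Theorem \ref{upper} applies to the two projections of $A[n]\times_SA'[n]$. Together with Theorem \ref{main}(2), it gives the optimal uniform extension of \cite[Th\'eor\`eme 4.1]{g} to all $n$.

\begin{cor}
Suppose that the generic fibre of $A$ is an elliptic curve. For every $n\geq1$, the restriction of the Poincar\'e bundle to $A[n]\times_SA'[n]$ is killed by $\gcd(n,576)$. The constant $576$ cannot be replaced by a smaller positive integer, even for elliptic curves over rings of integers of number fields.
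\end{cor}


\end{document}
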